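\documentclass[conference]{IEEEtran}
\usepackage{cite,array,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\A}{\mathcal{A}}
\begin{document}

\title{Exact Reverse Engineering of\\ Resynthesized QML Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum machine learning (QML) model hosted in the cloud is exposed to the provider as a transpiled circuit. Reverse engineering (RE) aims to recover the trained parameters from that circuit. Existing attacks use brute force, autoencoders or decompilation, and they start by locating the original entangling gates. Resynthesizing blocks of three or more qubits can erase those gates. In this paper, we give an exact attack that does not need them. It applies to the standard CNOT-chain and brickwork models of any depth, for almost all parameter values. The transpiler may be secret and may use any rewrite rules, provided that it mixes information over a distance of at most $r$ qubits. For $n\ge 12r+13$ qubits and circuits of total size $M$, the attack uses $2^{O(r)}n^3M$ exact arithmetic operations and needs no training or quantum hardware. It recovers the parameters up to a gauge freedom that no attack can resolve, and the recovered model equals the original on every input. When the entangling gates are retained, as the autoencoder attack assumes, we obtain exact recovery for any number of qubits, in linear time for the usual layered classifiers. The reported parameter error of that attack is of order $10^{-1}$. All our results are proved, and we report no experiments.
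\end{abstract}

\section{Introduction}
Quantum machine learning (QML) models are parameterized circuits whose rotation angles are fitted to data. Few model owners operate a quantum computer, so a trained model is normally compiled to native gates and submitted to a third party. The provider can read every gate it receives. Whether compilation hides the design of the model is therefore a basic question for the protection of quantum intellectual property.

\subsection{Why Protect QML Models}
The cost of training a model is concentrated in its angles. A copied native circuit can be run again, but it does not expose the trainable structure. An adversary who holds the original ansatz with its angles can also resume training, alter a watermark, or compile the model afresh for another device \cite{imitation,ai}.

\subsection{Attack Model and Motivation}
\subsubsection{RE of a QML model}
The user transpiles a trained circuit $C(\theta)$ into an equivalent circuit $T$. The adversary sees $T$ and seeks $\theta$. Ghosh and Ghosh \cite{ai} split $T$ at its CNOT gates and use an autoencoder to predict the angles of each single-qubit run.

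\subsubsection{Challenges in RE}
Synthesis-based optimizers replace entire multi-qubit blocks by new circuits \cite{qgo}, and a defender can repeat this with shifted blocks. Three difficulties follow. (i) No gate or intermediate wire of $C(\theta)$ need survive in $T$. (ii) The unitary of a deep circuit is too large to store, and the known efficient methods for learning a generic circuit from its behavior stop at logarithmic depth. (iii) The map from angles to circuits is not one-to-one, contrary to the premise of \cite{ai}. For example, $RZ(z)RY(y)RX(x)$ changes only by a phase under $(x,y,z)\mapsto(x+\pi,\pi-y,z+\pi)$. The goal of recovery must allow for such symmetries.

\subsection{Contributions}
To our knowledge, this is the first recovery guarantee for QML models of unbounded depth under unknown multi-qubit resynthesis.
\begin{enumerate}
\item We define the \emph{range} of a transpilation without reference to its passes. We show that $q$ rounds of resynthesis of $\ell$-qubit blocks have range at most $q(\ell-1)$ (Lemma~\ref{lem:rounds}).
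\item We recover chain and brickwork models exactly from any transpilation of range $r$, on $n\ge12r+13$ qubits. The cost is exponential only in $r$ and is linear in the circuit size (Theorem~\ref{thm:main}).
\item We prove exact recovery for every CNOT/CZ architecture and every parameter value in the setting of \cite{imitation,ai} (Theorem~\ref{thm:kept}).
\end{enumerate}

\subsection{Paper Structure}
Section II fixes notation and reviews earlier work. Section III defines the transpilers and the adversary. Section IV develops the attack, Section V establishes its guarantees and cost, and Section VI concludes.

\section{Background}

\subsection{Quantum Computing}
Qubits are numbered $1,\dots,n$, and \emph{bond} $i$ joins qubits $i$ and $i+1$. We write $\A_I$ for the operators supported on a set $I$ of qubits. Global phases of circuits are ignored.

A vector $v\in\mathbb{R}^3$ is identified with the one-qubit operator $v_xX+v_yY+v_zZ$. An \emph{axis} is a unit vector. For an axis $P$, put $v^{\perp P}=v-(v\cdot P)P$. For Hermitian involutions $P,Q$ on disjoint qubits, let
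\[
\Gamma(P,Q)=\tfrac12(I+P+Q-P\otimes Q).
\]
This gate is its own inverse. It is CZ for $(Z,Z)$ and CNOT for $(Z,X)$. If $P$ is an axis and $v$ acts on the same qubit, then
\begin{equation}\label{eq:conj}
\Gamma(P,Q)\,v\,\Gamma(P,Q)=(v\cdot P)P+v^{\perp P}\otimes Q,
\end{equation}
because $v^{\perp P}$ exchanges the eigenspaces of $P$. To \emph{pull back} an operator $O$ through $U$ is to form $U^\dagger OU$.

\subsection{Compilation of Quantum Circuits}
As in \cite{ai}, the coupling map is a line. After absorbing one-qubit gates into their neighbors, a transpiled circuit is a list $t_1,\dots,t_m$ of two-qubit gates on bonds. We write $T_s=t_s\cdots t_1$. A \emph{cut} of a circuit $C$ is a set $K$ of gates closed under predecessors, and $C_K$ is their product.

A unitary $G$ has \emph{range} $r$ if $G^\dagger\A_{\{i\}}G\subseteq\A_{[i-r,i+r]}$ for all $i$. This is the locality condition for quantum cellular automata \cite{qca}. It says that $G^\dagger\A_{\{i\}}G$ commutes with $\A_{\{j\}}$ when $|i-j|>r$, so $G^\dagger$ also has range $r$. Ranges add under multiplication, and one-qubit gates have range $0$.

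\subsection{Quantum Neural Networks}\label{sec:qnn}
A \emph{template} has $N\ge n$ gates. These are CNOT or CZ \emph{entanglers} and $RX$, $RY$, $RZ$ rotations with independent angles $\theta$. The entanglers divide each qubit into \emph{boxes}, which are possibly empty runs of rotations. Our main result concerns two standard families.

\textbf{Chain:} Each layer applies $\mathrm{CNOT}_{1,2},\dots,\mathrm{CNOT}_{n-1,n}$ in this order. Between layers, each qubit has a box containing at least one $RY$.

\textbf{Brickwork:} Layers of entanglers act alternately on the odd and even bonds. Each box between two entanglers contains at least one $RY$.

In both families the entanglers occupy positions $(i,t)$ with $i+t$ even, where $i$ is the bond and $t$ is a time. For layer $p$ of a chain, $t=i+2p$. Position $(i,t)$ precedes or equals $(i',t')$ exactly when $t'-t\ge|i-i'|$. On every qubit other than $1$ and $n$, the entanglers alternate between its two bonds. A \emph{ray} is a sequence of positions that moves one bond per time step in a fixed direction.

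\textbf{Axis form:} Moving all rotations to the end gives $C(\theta)=\Lambda\hat C$. Here $\Lambda$ is a product of one-qubit gates, and $\hat C$ has one gate $\Gamma(P,Q)$, with axes $P,Q$, for each entangler. Since $\Gamma(P,Q)=Q\,\Gamma(-P,Q)$, we may negate $P$ if we conjugate the later axes on the other qubit by $Q$ and update $\Lambda$. We call every result of such changes an axis form. When gates are found in causal order with axes known up to sign, we may thus assume that the signs are correct.

\begin{definition}
A chain or brickwork model is \emph{regular} if, on each qubit, all consecutive pairs $a,b$ and triples $a,b,c$ of axes satisfy:
\begin{itemize}
\item[(R1)] $a$ is not parallel to $b$;
\item[(R2)] $a\cdot c^{\perp b}\ne0$, and $a$ is parallel to neither $c$ nor $bcb$;
\item[(R3)] $a\cdot b\neq0$, unless $a,b$ belong to one layer of a chain, where they are always perpendicular.
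\end{itemize}
\end{definition}
Up to signs and a common rotation, a change of axis form at most exchanges $c$ and $bcb$. It therefore preserves regularity.

\begin{lemma}\label{lem:generic}
The model $C(\theta)$ is regular for all $\theta$ outside a set of measure zero.
\end{lemma}
\begin{proof}
Each condition asks that a real analytic function of $\theta$ be nonzero, so one regular point suffices. Set all angles to zero except one $RY$ per box. The axes on a qubit are then coplanar. The signed angles between consecutive axes are free, except within a layer of a chain, where they are $\pm\pi/2$. No two fixed angles are adjacent. For consecutive angles $\beta_1,\beta_2$, condition (R2) reads $\sin\beta_1\sin\beta_2\ne0$ and $\sin(\beta_1\pm\beta_2)\neq0$. Distinct free angles in $(0,\pi/4)$ satisfy (R1)--(R3).
\end{proof}

\subsection{Related Work}
The first RE attack on transpiled QML models searches a grid of angles for each single-qubit run \cite{imitation}. The autoencoder of \cite{ai} is faster but less accurate. The closest later work is the decompiler Quelle \cite{quelle}. It undoes routing and two-qubit resynthesis, matches the CNOT skeleton of a template, and eliminates commuting rotations wire by wire, with a numerical fit as a fallback. Its outputs are checked for equivalence, but recovery of the template is best effort. Our last stage (Section~\ref{sec:fit}) is a version of that wire-by-wire fit which provably always succeeds. The preceding stages handle the case in which there is no skeleton to match.

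Another line of work learns circuits from their behavior. Huang et al.\ learn shallow circuits by local inversion \cite{huang}. Fefferman, Ghosh and Zhan \cite{fgz} identify outer gates from the edge of a light cone and learn random brickwork circuits of logarithmic depth. Kordonowy and Watkins \cite{kw} develop this approach for general layouts. Arunachalam, Huang and Sinha \cite{ahs} learn depth-$d$ random brickwork circuits from their output states in time $\mathrm{poly}(n,2^d)$. We borrow the use of light-cone edges from \cite{fgz}. The new difficulty is that our shallow pieces of the model are seen only through an unknown unitary, chosen by the transpiler.

Keeping the quotient of two circuit prefixes small is an idea from equivalence checking \cite{bw}, where it has been implemented with matrix product operators (MPOs) \cite{sbw}. Both circuits are given in that setting. Here one of them must be discovered along the way.

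\section{Threat Model and Analysis}

\subsection{Threat Model}
We allow any transpiler whose output stays locally in step with the model.

\begin{definition}\label{def:range}
A list $T$ with $T_m=C$ is a \emph{transpilation of range $r$} of $C$ if there are cuts $\emptyset=K_0\subseteq\dots\subseteq K_m$ of $C$, the last containing every gate, such that for all $s$:
\begin{itemize}
\item[(a)] $T_sC_{K_s}^\dagger$ has range $r$;
\item[(b)] the entanglers in $K_s\setminus K_{s-1}$ act within distance $r$ of the qubits of $t_s$.
\end{itemize}
\end{definition}
One-qubit gates affect neither condition, so we may use $\hat C$ in place of $C$. The unitaries in (a) may depend on $\theta$ in any way.

A \emph{round of $\ell$-qubit resynthesis}, for $\ell\ge2$, lists the current circuit in any valid order and divides the list into blocks, each acting within $\ell$ adjacent qubits. It replaces each block by any equivalent circuit on the same qubits, of any size. We require that an input and an output joined by a directed path in the block are also joined in the replacement. This is automatic whenever that output actually depends on that input.

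\begin{lemma}\label{lem:rounds}
After $q$ such rounds, every valid ordering of the resulting circuit is a transpilation of range $q(\ell-1)$.
\end{lemma}
\begin{proof}
Consider one round. We may drop from a block any qubit on which the replacement has no two-qubit gate, and put an identity gate on any qubit that is idle in the old block. Call the inputs, the outputs and the wires between blocks \emph{shared}. A cut \emph{reaches} a wire if the wire is an input or its source gate is in the cut. It \emph{passes} the wire if its target gate is in the cut, and \emph{crosses} it if it reaches but does not pass it. The algebra of a wire is its one-qubit algebra pulled back to the input. Shared wires have the same algebra in both circuits.

For a cut $S$ of the new circuit, let $K$ be the set of old gates that have a path to a shared wire reached by $S$. Then $K$ is a cut, grows with $S$, and is empty or full when $S$ is. Every shared wire reached by $S$ is reached by $K$. By the condition on paths, every shared wire passed by $K$ is passed by $S$.

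Let $S$ cross a wire $e$. If $e$ is shared, then $K$ also crosses it. Otherwise $e$ lies inside the replacement $B'$ of a block $B$. View $K\cap B$ and $S\cap B'$ as cuts of these blocks alone. Their wires give two tensor factorizations of the same algebra. A wire of the first that $K$ does not cross is either an input of $B$ not reached by $K$ or an output of $B$ passed by $K$. In both cases it is also a wire of the second, so its algebra commutes with that of $e$. The algebra of $e$ therefore lies in the algebra generated by the wires of $B$ that $K$ crosses. Hence the two prefixes differ by a unitary of range $\ell-1$.

Now add one gate of $B'$ to $S$. Any input of $B$ with a path to a newly reached output was already reached, so $K$ gains gates only from $B$. Composing the maps $S\mapsto K$ over the rounds gives (a) and (b).
\end{proof}

\subsection{Adversary Capabilities}
The adversary has (i) the list $T$ for the trained part of the model, (ii) the template and the order of its qubits, and (iii) an upper bound $r$ on the range. It does not know the transpiler or the cuts $K_s$. We count exact operations on real numbers, including comparisons, square roots and trigonometric functions and their inverses.

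Call $\theta'$ \emph{gauge equivalent} to $\theta$ if $C(\theta')=C(\theta)$ and, for every cut $K$, the unitary $C_K(\theta')C_K(\theta)^\dagger$ is a product of one-qubit gates. The two models then agree at every layer up to a choice of basis on each qubit. They also have exactly the same transpilations of range $r$. Recovery up to gauge is therefore the strongest guarantee possible in this threat model.

\section{Proposed Idea}

\subsection{Reverse Engineering}
The attack reads $T$ one gate at a time and cancels gates of $\hat C$ as soon as it can identify them. We show that the uncancelled part never has more than $O(r)$ gates on a bond away from the two ends. The ends are decoded afterwards.

Until Section~\ref{sec:fit}, assume that the model is regular. Put $w=6r+5$ and assume $n\ge 2w+3$. The first $w$ and the last $w$ qubits form the two \emph{end blocks}, and the others are \emph{middle qubits}. Gates on bonds $w,\dots,n-w$ are \emph{middle gates}. Among them, those on bonds $w$ and $n-w$ are \emph{end gates}. All remaining gates are \emph{inner gates}. We describe each construction for one direction and also use its mirror image.

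For $f=\Gamma(P,a)$ on bond $w$, let $E_f$ be the product of the inner gates of the left block that precede $f$. Put
\[
\tilde P_f=E_f^\dagger PE_f,\qquad \tilde f=E_f^\dagger fE_f=\Gamma(\tilde P_f,a).
\]
For a middle gate that is not an end gate, put $\tilde f=f$. Moving the inner gates to the end of a cut $K$ gives $\hat C_K=E_KV_K$. Here $E_K$ is the product of its inner gates and $V_K$ is the product of its gates $\tilde f$.

The state of the attack consists of an index $s$, a set $D$ of \emph{decoded} middle gates closed under middle predecessors, and the operator $W=T_sV_D^\dagger$. Positions before the start of the circuit count as decoded. We will maintain the invariant
\begin{equation}\label{eq:inv}
\begin{gathered}
D\subseteq K_s,\text{ and }K_s\setminus D\text{ has at most}\\
4r+4\text{ gates on each bond }w,\dots,n-w.
\end{gathered}
\end{equation}
Let $\bar D$ be the smallest cut containing $D$. Under \eqref{eq:inv},
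\begin{equation}\label{eq:W}
W=G\,U\,E,
\end{equation}
where $G=T_s\hat C_{K_s}^\dagger$ has range $r$, $U$ is the product of the gates in $K_s\setminus\bar D$, and $E=E_{\bar D}$ acts separately on the two end blocks. The adversary knows $W$ but none of these factors.

A gate $(i,t)$ is \emph{$k$-deep} if $(i,t+2k-2)\in K_s$. Predecessors of a $k$-deep gate are $k$-deep.

\subsection{Witnesses}
The \emph{edge} of an operator is the rightmost qubit on which it acts nontrivially. Let $j$ be a middle qubit whose first undecoded gate $g=\Gamma(b,Q)$ lies on bond $j-1$, with $Q$ on qubit $j$. A \emph{witness} for $g$ is an operator $O=W^\dagger AW$ with edge $j$, where $A$ is supported on an interval of at most $5r+4$ qubits inside $[1,j-r-2]$. Witnesses can be found from $W$ by linear algebra (Section~\ref{sec:cost}). The next lemma shows that no choice of $G$ produces a misleading witness.

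\begin{lemma}\label{lem:sound}
Assume \eqref{eq:inv}, and let $O$ be a witness for $g$. Then $g\in K_s$ and
\begin{equation}\label{eq:wit}
O=(BE)^\dagger(O_0+O_1\otimes c)(BE).
\end{equation}
Here $B$ is the product of $g$ and its predecessors in $U$, $c$ is the axis that follows $b$ on qubit $j-1$, and $O_0,O_1\in\A_{[1,j-2]}$ with $O_1\ne0$. In particular, $O$ determines $\pm Q$.
\end{lemma}
\begin{proof}
The operator $O'=G^\dagger AG$ is supported on $[1,j-2]$, and $U^\dagger O'U=EOE^\dagger$ has edge $j$. So $U$ acts on qubit $j$, which gives $g\in K_s$. Order $U$ with the gates of $B$ first, and pull $O'$ back one gate at a time. Each gate moves the edge by at most one, across its own bond.

The edge never reaches $n$. Otherwise it would cross bonds $j,\dots,n-1$ and then bonds $n-1,\dots,j$, at strictly decreasing times. The two crossings of bond $j$ would be at least $2(n-j)$ time steps apart. Then $U$ would contain at least $n-j+1>w$ gates on that bond, contradicting \eqref{eq:inv}.

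Just after the edge advances to a qubit $x$, the operator has the form $O_0+O_1\otimes v$. Here $v$ is the axis of that gate on $x$, both $O_i$ act on $[1,x-1]$, and $O_1\neq0$. Gates that avoid $x$ preserve this form. The next gate met on $x$, if there is one, is some $\Gamma(P',Q')$ on bond $x$. By \eqref{eq:conj}, it creates the term $O_1\otimes v^{\perp P'}\otimes Q'$, which is nonzero by (R1). Thus an edge that has advanced once advances again at every gate that touches it.

The edge starts at or below $j-2$ and ends at $j$. Its last advance is therefore through the first gate of $U$ on $j$, which is $g$. The previous advance is through the gate that follows $g$ on qubit $j-1$. This proves \eqref{eq:wit}. No other gate of $B$ acts on a qubit $\ge j$. By \eqref{eq:conj}, the part of $O$ that is traceless on qubit $j$ is thus a nonzero operator tensored with $Q$.
\end{proof}

\begin{lemma}\label{lem:complete}
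Assume \eqref{eq:inv}. If $g$ is $(2r+2)$-deep, then it has a witness for which $O_1$ is invertible.
\end{lemma}
\begin{proof}
Let $g=(j-1,t)$ and consider the ray $g_k=(j-k,t+k-1)$ for $1\le k\le j-1$. Since $g_k$ precedes or equals $(j-1,t+2k-2)$, the last $g_k$ in $K_s$ has $k\ge2r+2$. Just after this gate, place an axis $F$ on qubit $j-k$, perpendicular to the axis of $g_k$ there. Evolve $F$ forward to the cut $K_s$, call the result $O'$, and put $A=GO'G^\dagger$.

If $k<j-1$, the next gate on qubit $j-k$ is $g_{k+1}\notin K_s$. Then $O'=F$, and $A$ is supported on $[j-k-r,j-k+r]$, whose right end is at most $j-r-2$.

If $k=j-1$, then $O'$ can reach qubit $x+1\le j$ only if $(x,t+j+x-1)\in K_s$. This forces $(j-1,t+2x)\in K_s$, so $x\le4r+3$ by \eqref{eq:inv}. Hence $A$ is supported on $[1,5r+4]$, and $5r+4\le j-r-2$ because $j>w$.

In either case, $W^\dagger AW$ is the pullback of $F$ through $g_k$, its predecessors in $U$, and $E$. Among these gates, $g_2,\dots,g_k$ can be ordered last. By \eqref{eq:conj} and (R1), they send $F$ to $O_0+O_1\otimes c$, where $O_1$ is a tensor product of nonzero vectors and is therefore invertible. The remaining predecessors outside $B$ act on $[1,j-2]$ and only conjugate $O_0$ and $O_1$. Finally, $g$ advances the edge to $j$ by (R1).
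\end{proof}

Witnesses from the two directions give both axes of any middle gate that is not an end gate.

\subsection{End Gates}
An end gate needs more work, because $\tilde P_f$ is spread over a whole block. Let $f=\Gamma(P,a)$ at $(w,t)$ be the first undecoded gate on qubit $w+1$. A witness for $f$ gives $a$. Call $(w+2,t)$ the \emph{companion} of $f$, and suppose that it is decoded. Then $g=\Gamma(b,Q)$ at $(w+1,t+1)$ is the first undecoded gate on qubit $w+2$.

For a witness $O$ for $g$, let $O^-=(O-aOa)/2$. Let $O^+$ be the part of $(O+aOa)/2$ that is traceless on qubit $w+2$. Consider the linear system
\begin{equation}\label{eq:system}
\Psi\,O^+=O^-\quad\text{for all witnesses $O$ for $g$},
\end{equation}
in an unknown $\Psi\in\A_{[1,w+2]}$.

\begin{lemma}\label{lem:end}
Assume \eqref{eq:inv}. System \eqref{eq:system} has a solution $\tilde P_f\otimes\Phi$ with $\Phi\ne0$, so a unique solution determines $\pm\tilde P_f$. The solution is unique if $f$ is $(2r+3)$-deep.
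\end{lemma}
\begin{proof}
Equation \eqref{eq:wit} with $j=w+2$ becomes
\[
O=\tilde f\,g\,(O_0'+O_1'\otimes c)\,g\,\tilde f,\qquad O_i'=E_f^\dagger O_iE_f .
\]
The operators $\tilde O_i=\tilde fO_i'\tilde f$ commute with $a$ and act trivially on qubit $w+2$. Put $d=c^{\perp b}$. Applying \eqref{eq:conj} to $g$ and then to $\tilde f$ gives
\begin{align*}
O^+&=(a\cdot d)\,(a\otimes Q)\,\tilde O_1,\\
O^-&=\Bigl[\tilde P_f\otimes\bigl((b\cdot c)\,b^{\perp a}\otimes I+d^{\perp a}\otimes Q\bigr)\Bigr]\tilde O_1 .
\end{align*}
By (R2), $a\cdot d\neq0$, so we may take
\[
\Phi=\frac{(b\cdot c)\,b^{\perp a}\otimes I+d^{\perp a}\otimes Q}{a\cdot d}\,(a\otimes Q).
\]
This is nonzero, because $(b\cdot c)b^{\perp a}+d^{\perp a}=c^{\perp a}\ne0$ by (R2). If $f$ is $(2r+3)$-deep, then $g$ is $(2r+2)$-deep. Lemma~\ref{lem:complete} then supplies a witness with $O^+$ invertible, which forces uniqueness.
\end{proof}

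\subsection{The Decoding Loop}
The adversary first extends the template by $8r+8$ entanglers on every bond, with Haar-random one-qubit gates in place of the new rotations, and appends these known gates to $T$. The extended model is regular with probability one, and the extended list is a transpilation of it of range $r$. Start with $D=\emptyset$ and $W=I$. For each gate $t_s$ of the extended list, do the following.
\begin{enumerate}
\item Set $W\leftarrow t_sW$.
\item Call an undecoded middle gate \emph{ready} if all its middle predecessors are decoded. Look for a ready gate $f$ of one of two kinds:
\begin{itemize}
\item $f$ is not an end gate and has witnesses from both directions;
\item $f$ is an end gate with a witness and a decoded companion, and \eqref{eq:system} has a unique solution.
\end{itemize}
\item If there is one, read off $\tilde f$, add $f$ to $D$, set $W\leftarrow W\tilde f$, and return to Step 2.
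\end{enumerate}

\begin{lemma}\label{lem:loop}
Invariant \eqref{eq:inv} always holds, and every decoded gate is correct. After each $t_s$ has been processed, $K_s\setminus D$ has at most $2r+3$ gates on each bond $w,\dots,n-w$.
\end{lemma}
\begin{proof}
We use induction on $s$. By Definition~\ref{def:range}(b), $K_s\setminus K_{s-1}$ occupies at most $2r+1$ bonds. If it had $2r+2$ middle gates on one bond, it would contain a ray of $2r+2$ gates starting at the first of them, which is impossible. So after Step 1 the count on each bond is at most $(2r+3)+(2r+1)$, and \eqref{eq:inv} holds. By Lemmas~\ref{lem:sound} and~\ref{lem:end}, Step 3 correctly decodes a gate of $K_s$ and hence preserves \eqref{eq:inv}.

Suppose Step 2 finds nothing although some undecoded middle gate is $(2r+4)$-deep. Passing to predecessors gives a ready $(2r+4)$-deep gate $f_1$. By Lemmas~\ref{lem:complete} and~\ref{lem:end}, $f_1$ must be an end gate with an undecoded companion. The companion of a $k$-deep gate is $(k-1)$-deep. So some ready $(2r+3)$-deep gate $f_2$ equals or precedes that companion. For the same reason, $f_2$ is an end gate with an undecoded companion. Some ready $(2r+2)$-deep gate $f_3$ equals or precedes this second companion, and Lemma~\ref{lem:complete} forces $f_3$ to be an end gate as well.

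Companions are not end gates, since $n\ge2w+3$. The times of $f_1,f_2,f_3$ therefore strictly decrease. We have found three ready gates on two bonds, although each bond has at most one. This contradiction completes the induction.
\end{proof}

\subsection{End Blocks}
When the loop finishes, all original middle gates and the first $w$ appended gates on each of their bonds are decoded. In particular, the operators $\tilde P_f$ are known exactly, with no remaining dependence on the transpiler.

\begin{lemma}\label{lem:blocks}
These operators determine the axes of all original inner gates and end gates, using $2^{O(r)}N$ operations.
\end{lemma}
\begin{proof}
Consider the left block, and let $f_1,f_2,\dots$ be the decoded gates on bond $w$. An original inner gate $(x,\tau)$ precedes $(w,\tau+w-x)$. That gate is decoded, since it comes at most $w-1$ gates after the position $(w,\tau-w+x)$, which is not appended.

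The inner gates that precede $f_i$ but no earlier gate on bond $w$ form a possibly empty ray $e_x,\dots,e_{w-1}$. Write $e_y=\Gamma(P_y,Q_{y+1})$ for its gate on bond $y$, and $P_w$ for the axis of $f_i$ on qubit $w$. Suppose the earlier rays are known. Undoing them in $\tilde P_{f_i}$ leaves the pullback $S$ of $P_w$ through this ray alone.

\emph{Case 1: brickwork, or (mirrored) the right block of a chain.} Here $Q_y\cdot P_y\neq0$ along the ray, by (R3). By \eqref{eq:conj} and (R1),
\begin{align*}
S=S_0&+(Q_{x+1}\cdot P_{x+1})\,Q_{x+1}\otimes S_1\\
&+P_x\otimes P_{x+1}^{\perp Q_{x+1}}\otimes S_1,
\end{align*}
where $S_0,S_1$ act on qubits beyond $x+1$ and $S_1\ne0$. The part traceless on qubit $x$ gives $P_x$. The part trivial on $x$ and traceless on $x+1$ gives $Q_{x+1}$. Undo $e_x$ and repeat.

\emph{Case 2: the left block of a chain.} Here $x=1$ and $Q_y\perp P_y$. So $S=P_1\otimes\dots\otimes P_w$, which gives every $P_y$. Undo the earlier rays in $\tilde P_{f_{i+1}}$ as well. The result $S'$ is the pullback through the current ray of $P_1'\otimes\dots\otimes P_w'$, where $P_y'$ are the control axes of the next layer. The axis $P'_y$ is neither parallel nor perpendicular to $P_y$. This follows from (R2) for $y>1$, and from (R1) and (R3) for $y=1$.

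Once $e_1,\dots,e_{y-1}$ are undone, $S'=e_y(P_y'\otimes R)e_y$, where $R$ is an involution that does not act on qubit $y$. Put $u=(P_y')^{\perp P_y}$. The parts of $S'$ that anticommute and commute with $P_y$ are
\[
e_y(u\otimes R)e_y\quad\text{and}\quad(P_y\cdot P_y')\,e_y(P_y\otimes R)e_y .
\]
Their product is $(P_y\cdot P'_y)\,(uP_y)\otimes Q_{y+1}\neq0$, which gives $Q_{y+1}$. Undo $e_y$ and repeat.

In both cases, undoing the whole ray in $S$ leaves $P_w$. Each step uses matrices of size $2^w$, and there are $O(N+rn)$ steps.
\end{proof}

\subsection{From Axes to Parameters}\label{sec:fit}
The last stage applies to any template and any $\theta$. Its propagation step resembles the transfer-matrix method for quantum 2-SAT \cite{bravyi}, and it uses the known Pauli symmetries of rotation angles \cite{fontana}.

\begin{lemma}\label{lem:fit}
From any axis form $\Lambda\hat C$ of $C(\theta)$, a gauge equivalent $\theta'$ can be computed in $O(n^2N)$ operations. The cost is $O(N)$ if some layer of boxes contains rotations about two different axes on every qubit.
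\end{lemma}
\begin{proof}
Write each CNOT as a CZ between Hadamards, include the Hadamards in the boxes, and view one-qubit gates as matrices in $SO(3)$. After merging rotations, a box consists of $k$ rotations about coordinate axes $\mathbf e_1,\dots,\mathbf e_k$, with consecutive axes distinct, followed by a fixed signed permutation matrix $J$. Call $v\in SO(3)$ \emph{admissible} if the box can realize $v$ up to Pauli gates. This means:
\begin{itemize}
\item $k=0$: $v\mathbf e=\pm J\mathbf e$ for every coordinate axis $\mathbf e$;
\item $k=1$: $v\mathbf e_1=\pm J\mathbf e_1$;
\item $k=2$: $(v\mathbf e_1)\cdot(J\mathbf e_2)=0$;
\item $k\ge3$: no condition, by the Euler decomposition.
\end{itemize}
For $k=2$, the second rotation is chosen to take $\mathbf e_1$ to $J^{-1}v\mathbf e_1$, and what remains is a rotation about $\mathbf e_1$. No Pauli gate is needed when $k\ge2$. In every case, admissibility says that certain entries of $v$ vanish.

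Fix a qubit with axes $a_1,\dots,a_p$. Choose $\rho_i\in SO(3)$ taking $a_i$ to the $z$ axis. Let $\rho_0=I$, and let $\rho_{p+1}$ be the factor of $\Lambda$ on this qubit. The CZ circuits with the given axis form are those with boxes
\[
v_i=h_{i+1}\rho_{i+1}\rho_i^{-1}h_i^{-1}\qquad(0\le i\le p),
\]
where $h_i$ is a $z$ rotation by some $\varphi_i$ and $\varphi_0=\varphi_{p+1}=0$. A sign change in an axis form only inserts Pauli gates around a CZ. Hence some choice of the $\varphi_i$ makes every $v_i$ admissible.

Put $x_i=(\cos\varphi_i,\sin\varphi_i)$. Each entry of $v_i$ is linear in $x_i$ or independent of it, and likewise for $x_{i+1}$. So admissibility depends only on the lines they span. We claim that the set of lines $x_i$ compatible with the earlier boxes has at most two elements or contains all lines. For a fixed $x_i$, the conditions on $x_{i+1}$ allow no line, one line or all lines. If every $x_i$ is allowed, the entries that depend on it form a homogeneous linear system in $x_i$. It has a nonzero solution exactly when its $2\times2$ minors vanish. These minors and the other entries are homogeneous polynomials of degree at most two in $x_{i+1}$. The claim follows. A forward pass computes these sets, and a backward pass selects a solution, at constant cost per box.

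Now read off the angles in causal order, pushing leftover Pauli gates forward through the entanglers. This gives $C(\theta)=\Sigma\,C(\theta')$ for a Pauli string $\Sigma$. If a two-axis layer exists, move $\Sigma$ back to it, negating angles on the way, and absorb it there.

In general, write $C(\theta)$ as a fixed Clifford circuit followed by rotations $e^{-i\theta_j\Sigma_j/2}$ about Pauli strings. Then $\Sigma=C(\theta)C(\theta')^\dagger$ is a linear combination of products of the $\Sigma_j$, so it is proportional to one such product. Gaussian elimination over $\mathbb F_2$ finds one with at most $2n$ factors in $O(n^2N)$ operations. Each factor $\Sigma_j$ is absorbed by adding $\pi$ to $\theta'_j$ and negating the later angles whose strings anticommute with it. All these changes alter prefixes only by one-qubit gates, so the result is gauge equivalent to $\theta$.
\end{proof}

\section{Results}

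\subsection{Performance Analysis}

\begin{theorem}\label{thm:main}
Let $C(\theta)$ be a chain or brickwork model of any depth, with $N$ gates on $n\ge12r+13$ qubits. Suppose it is regular, as it is for almost all $\theta$. Given any $m$-gate transpilation of range $r$, the attack returns parameters gauge equivalent to $\theta$ with probability one. It uses $2^{O(r)}n^3(m+N)$ operations.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:generic} gives the claim about regularity. Lemmas~\ref{lem:loop} and~\ref{lem:blocks} recover $\hat C$. Save $W$ after the last gate of the original list has been processed. Cancelling the remaining original gates $\tilde f$, and then the inner gates, turns it into $T_m\hat C^\dagger=\Lambda$. Lemma~\ref{lem:fit} now gives the parameters. The cost is bounded in Section~\ref{sec:cost}.
\end{proof}

The attacks in \cite{imitation,ai} assume that the entanglers have been identified and the routing undone. In that setting only our last stage is needed.

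\begin{theorem}\label{thm:kept}
Let $C(\theta)$ be any template with any parameters. Suppose an $m$-gate circuit $T$ retains its entanglers and differs from it by rewriting one-qubit gates, commuting rotations through entanglers, and Pauli twirling. Then gauge equivalent parameters can be computed in $O(m+n^2N)$ operations. The cost is $O(m+N)$ if some layer has rotations about two different axes on every qubit.
\end{theorem}
\begin{proof}
The first two kinds of change preserve the axis form, and twirling only makes the sign changes of Section~\ref{sec:qnn}. One pass over $T$ therefore yields an axis form of $C(\theta)$. Apply Lemma~\ref{lem:fit}.
\end{proof}

In both theorems the recovered model has the same unitary as the original. Its loss of classification accuracy is zero on every dataset, without retraining. The autoencoder loses between $3.7\%$ and $11.9\%$ before retraining \cite{ai}. Table~\ref{tab:compare} summarizes the comparison.

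\begin{table*}[t]
\caption{Comparison of recovery methods. Numerical errors and times are those reported in \cite{ai}.}
\label{tab:compare}
\centering
\begin{tabular}{l||l|l|l}
\textbf{Method} & \textbf{Requirement} & \textbf{Recovery} & \textbf{Cost}\\ \hline\hline
Brute force \cite{imitation} & Entanglers retained & Mean error $0.05$--$0.17$ & $>10^7$ s (4 qubits, 16 layers)\\
Autoencoder \cite{ai} & Entanglers retained & Mean error $0.12$--$0.64$ & About $4\times10^3$ s\\
Quelle \cite{quelle} & Skeleton matches after simplification & Checked, but not guaranteed & Evaluated empirically\\
Circuit learning \cite{fgz,ahs} & Random brickwork gates, quantum access & Proved, with high probability & Polynomial at depth $O(\log n)$\\ \hline
Theorem~\ref{thm:kept} & Entanglers retained, one two-axis layer & Exact for all $\theta$ & $O(m+N)$\\
Theorem~\ref{thm:main} & Chain or brickwork, range $r$, $n\ge12r+13$ & Exact for almost all $\theta$ & $2^{O(r)}n^3(m+N)$ at any depth\\ \hline\hline
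\end{tabular}
\end{table*}

\subsection{Overhead Analysis}\label{sec:cost}
We first bound the operator Schmidt rank of $W$. Across a bond inside an end block, it is at most $4^w$. Across any other bond $x$, use \eqref{eq:W}. The factor $E$ has rank one. The factor $U$ has rank at most $2^{4r+4}$ by \eqref{eq:inv}, since each entangler has rank two.

For $G$ we use a standard argument (see \cite{qca,mpu}). The matrix algebra $G^\dagger\A_{[1,x]}G$ contains $\A_{[1,x-r]}$ and lies in $\A_{[1,x+r]}$. Some unitary on the $2r$ qubits around the bond therefore maps it onto $\A_{[1,x]}$. Then $G$ is that unitary followed by a product across the bond, and so has rank at most $4^r$.

Thus $W$ is an MPO of bond dimension $2^{O(r)}$ throughout. Multiplying it by a gate and restoring minimal bond dimension takes $2^{O(r)}n$ operations \cite{mps}.

To find witnesses in an interval $I$, let $\Pi$ be the Hilbert--Schmidt projection onto $\A_{[1,j]}$. The operators $A\in\A_I$ whose pullback has no support beyond $j$ form the kernel of the positive semidefinite form
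\[
A\mapsto\|(1-\Pi)(W^\dagger AW)\|_2^2 .
\]
Its matrix has size at most $4^{5r+4}$, and each entry is an MPO contraction costing $2^{O(r)}n$ operations. For a kernel element, the $3\times3$ Gram matrix of the coefficients of $X,Y,Z$ on qubit $j$ of its pullback shows whether that pullback is a witness, and if so gives $Q$. If the interval has any witness, its witnesses span the pullback of the kernel. It therefore suffices to impose \eqref{eq:system} on a basis, which gives a dense system with $4^{w+2}$ unknowns.

One execution of Step 2 examines $O(n)$ gates and $O(n)$ intervals for each, at total cost $2^{O(r)}n^3$. It runs once per listed gate and once per decoded gate, which is $O(m+N+rn)$ times. Adding the costs of Lemmas~\ref{lem:blocks} and~\ref{lem:fit} gives the bound in Theorem~\ref{thm:main}.

The constants are large. One round of three-qubit resynthesis already gives $w=17$ and requires $n\ge37$. Theorem~\ref{thm:main} is thus an asymptotic result. For classifiers of at most eight qubits, such as those tested in \cite{ai}, only Theorem~\ref{thm:kept} applies.

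\subsection{Resilience to Countermeasures}
The dummy qubits and layers proposed in \cite{imitation} only enlarge the template, so Theorem~\ref{thm:kept} applies to the padded model. Repeated resynthesis is a much stronger defense. Lemma~\ref{lem:rounds} and Theorem~\ref{thm:main} limit it as follows.

\begin{corollary}
For $q\ell=O(\log n)$ and large $n$, a regular chain or brickwork model can be recovered in polynomially many operations after $q$ rounds of $\ell$-qubit resynthesis. This holds however the blocks and their replacements are chosen.
\end{corollary}

In our model of computation, an exact obfuscator for these circuits must therefore mix over more than logarithmic range. We do not show that such a range is sufficient. Our result does not cover cryptographic proposals with unrestricted range \cite{mixing,obf}. Theorem~\ref{thm:main} also leaves open ring entanglers, long-distance routing, and nonregular angles such as those of Clifford circuits.

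\subsection{Considerations for Noise}
The attack reads a classical description and never executes the circuit, so hardware noise does not affect it. Numerical error is a separate matter. The witness test uses exact ranks and assumes that $T$ is exactly equivalent to the model. We prove no bound on the precision it needs, and no guarantee under approximate synthesis.

\section{Conclusion}
We showed that chain and brickwork QML models of any depth can be reverse engineered exactly, even when transpilation has erased all of their original gates. The attack needs only a bound on the distance over which the transpiler mixes information, and its cost is exponential only in that distance. When the entanglers are retained, exact recovery needs neither search nor training. The main open problems are a numerically robust version with smaller constants and an extension to other entangling layouts.

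\end{document}
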